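\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pTr}{pTr}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vy}{{\bm y}}
\newcommand{\vv}{{\bm v}}
\newcommand{\ve}{{\bm e}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sP}{\mathsf{P}}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
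\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Thermalisation for Wigner matrices by resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 46L54}
\keywords{Wigner matrix, Asymptotic freeness, Efron--Stein inequality, Schwinger--Dyson equation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cipolloni, Erd\H{o}s and Schr\"oder that an
alternating product of Sobolev functions of a Wigner matrix and of deterministic matrices
is close to its free approximation with very high probability. The regularity assumptions
and the optimal error terms, for traces and for matrix elements, are those of the original
result. No local law is taken as an input. Both the fluctuation and the expectation are
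read off from one Neumann series, obtained by resampling a single matrix entry.
\end{abstract}

\maketitle

\section{Introduction}

A Wigner matrix \(W\) of large dimension \(N\) is the basic model of a chaotic quantum
Hamiltonian~\cite{Wig}. Correlations of observables under its time evolution are
described by products of the form
\begin{equation}\label{product}
  f_1(W)A_1f_2(W)\cdots A_{k-1}f_k(W),
\end{equation}
with deterministic matrices \(A_j\) and \(f_j(x)=e^{\ii t_jx}\). For polynomials \(f_j\),
Voiculescu's theorem~\cite{Voi} and its extensions say that the normalised trace
of~\eqref{product} is asymptotically computed by replacing \(W\) with a semicircular
element free from the \(A_j\). Cipolloni, Erd\H{o}s and
Schr\"oder~\cite[Theorem~2.6]{CES} proved this for \(f_j\in H^k\), with an error of order
\(N^{-1}\max_j\norm{f_j}_{H^k}\) for traces and \(N^{-1/2}\max_j\norm{f_j}_{H^k}\) for
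matrix elements, up to a factor \(N^\xi\). Their thermalisation estimates are consequences
of this theorem. The purpose of the present paper is to prove it by elementary means.

The proof in~\cite{CES} goes through a local law for products of resolvents
\(G(z)=(W-z)^{-1}\), valid down to \(\abs{\Im z}\sim N^{-1}\). It takes as inputs the
optimal single-resolvent local laws and a diagrammatic high moment estimate
from~\cite[Theorem~4.1]{ETH}. Later proofs of such laws replace the diagrams by a
hierarchy of master inequalities, still starting from the single-resolvent
laws~\cite{Opt,Rank}, or by a characteristic flow followed by a Green function
comparison, see e.g.~\cite{CEH}. Parraud and Schnelli~\cite{PS} avoid local laws, and
allow polynomials in several matrices, by interpolating first to the GUE and then to the
free limit. Their error involves \(\int(1+t^4)\abs{\widehat{f_j}(t)}\dif t\), which is not
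controlled by the \(H^k\)-norm when \(k\le4\).

Our proof rests on two observations. First, the theorem needs resolvents only for
\(\eta=\abs{\Im z}\gg N^{-1/2}\). Indeed, deleting the frequencies above \(1/\eta\)
changes \(f\) by \(\eta^2\norm{f}_{H^2}\) in \(L^2\), and at \(\eta\approx N^{-1/2}\) this
is the permitted error. In this range of \(\eta\) a single entry of \(W\) is a small
perturbation of \(W-z\) in operator norm, so its resampling is described by a convergent
Neumann series. This series bounds the fluctuation, through the Efron--Stein inequality,
and it also gives a Schwinger--Dyson equation for the expectation. Second, although the
resulting fluctuation bound is too weak at fixed spectral parameters, it is needed only
in \(L^2\) of their real parts. The identity \(\int G^*G\dif\Re z=\pi/\eta\) then supplies
the missing power of \(\eta\). As a result we never expand a high moment, and a product
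of \(k\) resolvents is estimated in terms of shorter products only. The quoted inputs are
the moment form of the Efron--Stein inequality and textbook facts about free cumulants.

Several of the ingredients have appeared before. Combining an equation for the expected
resolvent with a variance bound is classical~\cite{KKP,HT}, and we solve the scalar
equation by shifting the spectral parameter as Haagerup and Thorbj{\o}rnsen do~\cite{HT}.
The closest work in method is that of Margarint~\cite{Mar}, who proves the weak entrywise
law for one resolvent from single-entry expansions, the Efron--Stein inequality and a
multiplicative bootstrap in \(\eta\) as in~\cite{BKY}. Integration by parts through
resampling is familiar from Stein's method, see e.g.~\cite{Cha}, and dyadic
decompositions of test functions were used for linear statistics in~\cite{SW}. Treating
traces and matrix elements together in Hilbert--Schmidt norm follows~\cite{Rank}. The
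algebra of the final induction, in particular~\eqref{merge}, is that of~\cite{CES}.

\subsection*{Notation and conventions}
We write \([k]=\{1,\ldots,k\}\), \(\braket{A}=N^{-1}\Tr A\) and
\(A_{\vx\vy}=\braket{\vx,A\vy}\); the coordinate vectors \(\ve_a\) are abbreviated to
\(a\) in subscripts. The operator norm is \(\norm{A}\), and
\(\norm{A}_\hs=(\Tr A^*A)^{1/2}\), so that \(\abs{\braket{A}}\le N^{-1/2}\norm{A}_\hs\).
For a random variable, \(\norm{\cdot}_p\) is the \(L^p\)-norm. Constants in \(\lesssim\)
and \(\cO\) may depend on \(k\), on fixed exponents and on the constants in the
assumptions. An event has \emph{very high probability} if, for every \(D>0\), its
complement has probability at most \(N^{-D}\) once \(N\) is large. Throughout, \(N\) is
large, and all statements are uniform in the deterministic matrices, vectors, functions
and spectral parameters within the stated bounds.

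\section{Main result}

\begin{assumption}\label{ass}
The \(N\times N\) matrix \(W=W^*\) has independent centred real or complex entries
\((w_{ab})_{a\le b}\). They satisfy \(\E\abs{w_{ab}}^2=1/N\) for \(a<b\), and
\(\E\abs{\sqrt Nw_{ab}}^p\le C_p\) for all \(a,b,p\).
\end{assumption}

Let \(\braket{f}_{\mathrm{sc}}=\frac1{2\pi}\int_{-2}^2f(x)\sqrt{4-x^2}\dif x\), and let
\(\NC(S)\) be the set of non-crossing partitions of a finite set \(S\) of integers. The
Kreweras complement \(K(\pi)\) of \(\pi\in\NC[k]\) is the coarsest partition of the primed
points in \(1<1'<\cdots<k<k'\) whose union with \(\pi\) is non-crossing. We regard it as
a partition of \([k]\).

\begin{definition}[Deterministic approximation~\cite{CES}]
Given functions \(f_1,\ldots,f_k\), the free cumulants \(\mathrm{sc}_\circ\) are
determined by
\(\braket{\prod_{j\in S}f_j}_{\mathrm{sc}}=\sum_{\pi\in\NC(S)}\prod_{S'\in\pi}\mathrm{sc}_\circ[S']\)
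for \(S\subset[k]\). For \(\sigma\in\NC[k]\), with \(S_k\) the block containing \(k\), put
\[
  \braket{A_1,\ldots,A_k}_\sigma=\prod_{S\in\sigma}\braket[\Big]{\prod_{j\in S}A_j},\qquad
  \pTr_\sigma(A_1,\ldots,A_{k-1})=\prod_{j\in S_k\setminus\{k\}}A_j
  \prod_{S\in\sigma\setminus\{S_k\}}\braket[\Big]{\prod_{j\in S}A_j},
\]
where matrices are multiplied in increasing order of their indices. Finally, set
\[
  M(f_1,\ldots,f_k)=\sum_{\pi\in\NC[k]}\pTr_{K(\pi)}(A_1,\ldots,A_{k-1})
  \prod_{S\in\pi}\mathrm{sc}_\circ[S].
\]
\end{definition}

\begin{theorem}\label{main}
Fix \(k\ge1\) and \(\xi>0\), and let \(W\) satisfy Assumption~\ref{ass}. Let
\(A_1,\ldots,A_k\) be deterministic matrices with \(\norm{A_j}\lesssim1\), let
\(f_1,\ldots,f_k\in H^{k\vee2}([-3,3])\) with \(\norm{f_j}_{L^\infty}\lesssim1\), and put
\(L=1+\max_j\norm{f_j}_{H^{k\vee2}}\). Then for every deterministic matrix \(B\), with
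very high probability,
\begin{equation}\label{main bound}
  \abs[\Big]{\Tr\bigl[f_1(W)A_1\cdots A_{k-1}f_k(W)-M(f_1,\ldots,f_k)\bigr]B}
  \le N^\xi\frac{L\norm{B}_\hs}{\sqrt N}.
\end{equation}
In particular, for deterministic vectors with \(\norm{\vx}+\norm{\vy}\lesssim1\), with
very high probability,
\begin{equation}\label{av iso}
\begin{split}
  \braket{f_1(W)A_1\cdots f_k(W)A_k}
  &=\sum_{\pi\in\NC[k]}\braket{A_1,\ldots,A_k}_{K(\pi)}\prod_{S\in\pi}\mathrm{sc}_\circ[S]
   +\cO\Bigl(\frac{N^\xi L}{N}\Bigr),\\
  \braket{\vx,f_1(W)A_1\cdots f_k(W)\vy}
  &=\braket{\vx,M(f_1,\ldots,f_k)\vy}+\cO\Bigl(\frac{N^\xi L}{\sqrt N}\Bigr).
\end{split}
\end{equation}
\end{theorem}

The two lines of~\eqref{av iso} are the cases \(B=A_k/N\) and \(B=\vy\vx^*\)
of~\eqref{main bound}. Under the normalisation \(\norm{f_j}_{L^\infty}\sim1\)
of~\cite{CES} we have \(L\sim\max_j\norm{f_j}_{H^{k\vee2}}\), so~\eqref{av iso}
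is~\cite[Theorem~2.6]{CES}, including its case \(k=1\). As in that paper, \(f_j(W)\) is
meaningful because \(\norm{W}\le3\) with very high probability, see
e.g.~\cite[Theorem~7.6]{EKYY}. This fact has no other role here: we extend the \(f_j\) to
\(\R\) and prove~\eqref{main bound} for the extensions.

\begin{remark}
We need neither identically distributed entries nor a condition on \(\E w_{ab}^2\). On
the other hand, the method stops at \(\eta\approx N^{-1/2}\). It does not reprove the
local law~\cite[Theorem~3.4]{CES}, the mesoscopic extension in that paper, or the
improvements for traceless matrices in~\cite{Opt,Rank}.
\end{remark}

\section{Multi-resolvent estimates}

From now on we rescale so that \(\norm{A_j}\le1\). The Stieltjes transform
\(m(z)=\braket{(\cdot-z)^{-1}}_{\mathrm{sc}}\) is the unique solution of
\begin{equation}\label{dyson}
  -\frac1m=m+z,\qquad \Im m\,\Im z>0,
\end{equation}
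and \(\abs{m}\le1\). Differentiating~\eqref{dyson} and using \((2m+z)^2=z^2-4\) gives
\(\abs{m'(z)}\le\abs{z^2-4}^{-1/2}\). For \(z_1,\ldots,z_k\in\C\setminus\R\) we write
\(G_j=G(z_j)\), and we call
\[
  G_{[i,j]}=G_iA_iG_{i+1}\cdots A_{j-1}G_j
\]
a \emph{chain} of length \(j-i+1\).

\subsection{The free model}
Let \((\mathcal A,\tau)\) be a \(C^*\)-algebra with a faithful tracial state which
contains \((\C^{N\times N},\braket{\cdot})\) and a standard semicircular element \(s\)
free from \(\C^{N\times N}\) \cite[Theorem~7.9]{NS}. The formula for alternating moments
of two free families~\cite[Theorem~14.4]{NS} states that
\begin{equation}\label{free}
  \tau\bigl(f_1(s)A_1\cdots A_{k-1}f_k(s)B\bigr)=\braket{M(f_1,\ldots,f_k)B}
  \qquad\text{for all }B\in\C^{N\times N}.
\end{equation}
We use \(M\) only through~\eqref{free}. Define \(g_j=(s-z_j)^{-1}\) and \(g_{[i,j]}\) as
above, and define the matrix \(M_{[i,j]}\) by
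\(\braket{M_{[i,j]}B}=\tau(g_{[i,j]}B)\). Thus \(M_{[j,j]}=m(z_j)I\). Since
\(\tau(g_j^*g_j)=\Im m(z_j)/\Im z_j\), the Cauchy--Schwarz inequality gives
\begin{equation}\label{M bound}
  \abs{\braket{M_{[1,j]}}}\le\eta^{1-j}\qquad\text{if }\min_i\abs{\Im z_i}\ge\eta.
\end{equation}

The only non-zero free cumulant involving \(s\) and matrices is \(\kappa_2(s,s)=1\).
In the moment-cumulant formula~\cite[Lecture~11]{NS} the first \(s\) of a word is
therefore paired with a later one, and for matrices \(B_0,\ldots,B_n\) we get
\[
  \tau(sB_0sB_1\cdots sB_n)=\sum_{r=1}^n\tau(B_0s\cdots sB_{r-1})\,\tau(B_rs\cdots sB_n).
\]
Expanding the \(g_j\) in powers of \(s\) for \(\abs{z_j}>2\) and continuing analytically,
we obtain \(\tau(sg_{[1,k]}B)=-\sum_j\tau(g_{[1,j]})\tau(g_{[j,k]}B)\). As
\(sg_1=1+z_1g_1\), for \(k\ge2\) this reads
\begin{equation}\label{free SD}
  A_1M_{[2,k]}+z_1M_{[1,k]}+\sum_{j=1}^k\braket{M_{[1,j]}}M_{[j,k]}=0.
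\end{equation}

\subsection{Fluctuation and expectation of chains}
Let \(W'\) be an independent copy of \(W\). Let \(W^{ab}=W^{ba}\) be the matrix obtained
from \(W\) by replacing \(w_{ab},w_{ba}\) with \(w'_{ab},w'_{ba}\). For a function
\(\Phi\) of \(W\) define the random seminorm
\[
  V(\Phi)=\Bigl(\sum_{a\le b}\abs{\Phi(W^{ab})-\Phi(W)}^2\Bigr)^{1/2}.
\]

\begin{lemma}[Moment Efron--Stein inequality]\label{ES}
For every bounded measurable complex \(\Phi\) and every integer \(p\ge2\) we have
\(\norm{\Phi-\E\Phi}_p\lesssim\sqrt p\,\norm{V(\Phi)}_p\).
\end{lemma}

This general inequality for independent variables is due to Boucheron, Bousquet, Lugosi
and Massart; see~\cite[Theorem~15.5]{BLM}. There it is stated for real \(\Phi\), with
one-sided versions of \(\E[V(\Phi)^2\,|\,W]\) in place of \(V(\Phi)^2\). The form above
follows by Jensen's inequality.

Fix a small \(\epsilon\in(0,1/100)\) and set
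\[
  \Lambda=N^\epsilon,\qquad \eta_0=\Lambda^{10}N^{-1/2},\qquad
  \omega(z)=1+\abs{z^2-4}^{-1/2}.
\]
The following estimates are proved in Section~\ref{sec:chains}.

\begin{proposition}\label{prop}
Fix \(k\ge1\), let \(\eta\in[\eta_0,1]\), and let \(\abs{\Im z_j}\ge\eta\) for
\(j\in[k]\).
\begin{enumerate}
\item[(i)] For deterministic unit vectors \(\vx,\vy\), with very high probability,
\(\sup_{\abs{\Im z}\ge\eta_0}\abs{G(z)_{\vx\vy}}\le\Lambda\).
\item[(ii)] On an event of very high probability, which depends neither on the \(z_j\)
nor on the deterministic matrix \(B\),
\begin{equation}\label{fluct}
  V\bigl(\Tr G_{[1,k]}B\bigr)\lesssim\frac{\Lambda^3}{\sqrt N\,\eta^{k-1}}\norm{G_kBG_1}_\hs.
\end{equation}
\item[(iii)] If in addition \(\abs{z_i-z_j}\ge\eta\) for \(i\ne j\), then
\begin{equation}\label{mean}
  \norm{\E G_{[1,k]}-M_{[1,k]}}_\hs\lesssim\frac{\Lambda^{k+7}}{\sqrt N\,\eta^k}\sum_{j=1}^k\omega(z_j).
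\end{equation}
\end{enumerate}
\end{proposition}

We make the following convention about exceptional events. The resolvents of \(W\) and
\(W^{ab}\) that we use always have norm at most \(\sqrt N\). After normalising the
deterministic data, every random variable whose moments we estimate is therefore bounded
by a fixed power of \(N\) times a polynomial in the \(\abs{w_{ab}},\abs{w'_{ab}}\). By
Cauchy--Schwarz, the complement of an event of very high probability contributes
\(\cO(N^{-D})\) to any fixed moment, for every \(D\). We omit these contributions.

\section{Proof of the main result}

The case \(k=1\) follows from the case \(k=2\) with \(A_1=I\) and \(f_2\equiv1\). So let
\(k\ge2\) and \(\norm{B}_\hs=1\). By reflection and a smooth cut-off, extend each \(f_j\)
to a function on \(\R\) supported in \([-4,4]\); this increases its \(H^k\)- and
\(L^\infty\)-norms by bounded factors at most. We have to estimate the multilinear form
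\[
  \cD(h_1,\ldots,h_k)=\Tr\bigl[h_1(W)A_1\cdots A_{k-1}h_k(W)-M(h_1,\ldots,h_k)\bigr]B
\]
at \(h_j=f_j\).

\subsection{Analytic test functions}
If \(\widehat h\in C_c^\infty(\R)\), then \(h\) is entire and decays rapidly in horizontal
strips. For such \(h\) put
\[
  \norm{h}_{(\eta)}=\sup_{\abs{y}\le k\eta}\bigl(\norm{h(\cdot+\ii y)}_{L^1}+\norm{h(\cdot+\ii y)}_{L^2}\bigr).
\]

\begin{lemma}\label{analytic}
For \(\eta\in[\eta_0,1]\) and \(\widehat h_1,\ldots,\widehat h_k\in C_c^\infty(\R)\), with
very high probability,
\[
  \abs{\cD(h_1,\ldots,h_k)}\le\frac{\Lambda^{k+8}}{\sqrt N\,\eta^k}\prod_{j=1}^k\norm{h_j}_{(\eta)}.
\]
\end{lemma}

\begin{proof}
Normalise \(\norm{h_j}_{(\eta)}=1\). Let \(\gamma_j\) be the positively oriented boundary
of the strip \(\abs{\Im z}<j\eta\). Distinct contours are at distance at least \(\eta\),
and Cauchy's formula gives
\[
  \cD:=\cD(h_1,\ldots,h_k)=\Bigl(\frac{\ii}{2\pi}\Bigr)^k\int_{\gamma_1}\!\cdots\int_{\gamma_k}
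  \Tr\bigl[G_{[1,k]}-M_{[1,k]}\bigr]B\,\prod_{j=1}^kh_j(z_j)\dif z_j.
\]
Since \(\int_{\gamma_j}\abs{z^2-4}^{-1}\abs{\mathrm dz}\lesssim\log N\), Cauchy--Schwarz
gives \(\int_{\gamma_j}\abs{h_j}\omega\,\abs{\mathrm dz}\lesssim\sqrt{\log N}\). Hence,
by~\eqref{mean},
\[
  \abs{\E\cD}\lesssim\sqrt{\log N}\,\Lambda^{k+7}N^{-1/2}\eta^{-k}.
\]

For the fluctuation, the spectral theorem gives
\(\int_\R G(x+\ii y)^*G(x+\ii y)\dif x=\pi\abs{y}^{-1}I\). Applying this in both
variables, we obtain the deterministic bound
\begin{equation}\label{square}
  \int_{\gamma_1}\int_{\gamma_k}\norm{G_kBG_1}_\hs^2\,\abs{\mathrm dz_k}\abs{\mathrm dz_1}\lesssim\eta^{-2}.
\end{equation}
Now integrate~\eqref{fluct}, using that \(V\) is a seminorm. In \(z_1\) and \(z_k\) apply
Cauchy--Schwarz and~\eqref{square}; in the other variables use the \(L^1\)-norms of the
\(h_j\). This gives \(V(\cD)\lesssim\Lambda^3N^{-1/2}\eta^{-k}\) with very high
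probability. By Lemma~\ref{ES} the same bound holds for \(\norm{\cD-\E\cD}_p\) for every
fixed \(p\), and Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix \(\chi\in C_c^\infty(\R)\) equal to one on \([-1,1]\). For \(f\in\{f_1,\ldots,f_k\}\)
define \(f^\eta\) by \(\widehat{f^\eta}(t)=\chi(\eta t)\widehat f(t)\), where
\(\widehat f(t)=\int f(x)e^{-\ii tx}\dif x\). We claim that
\begin{equation}\label{LP}
  \norm{f^\eta}_{L^\infty(\R)}+\norm{f^\eta}_{(\eta)}+\norm{f^{2\eta}}_{(\eta)}\lesssim1,\qquad
  \norm{f^\eta-f^{2\eta}}_{(\eta)}\lesssim\eta^kL.
\end{equation}
Indeed, \(f^\eta(\cdot+\ii y)\) and \((f^\eta-f^{2\eta})(\cdot+\ii y)\) are obtained from
\(f\) and \(\eta^kf^{(k)}\), respectively, by Fourier multipliers \(\phi(\eta t)\) with
\[
  \phi(t)=e^{-ty/\eta}\chi(t)\qquad\text{and}\qquad
  \phi(t)=e^{-ty/\eta}\,\frac{\chi(t)-\chi(2t)}{(\ii t)^k}.
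\]
For \(\abs{y}\le k\eta\) these \(\phi\) form a bounded family in \(C_c^\infty\), so the
convolution kernels are bounded in \(L^1\). Young's inequality and the compact support of
\(f\) give~\eqref{LP}.

Write \(\cD^\eta=\cD(f_1^\eta,\ldots,f_k^\eta)\). By multilinearity,
\(\cD^\eta-\cD^{2\eta}\) is a sum of \(k\) terms. In each, one argument is
\(f_j^\eta-f_j^{2\eta}\) and the others are \(f_i^\eta\) or \(f_i^{2\eta}\). The factor
\(\eta^k\) in~\eqref{LP} cancels the factor \(\eta^{-k}\) in Lemma~\ref{analytic}, so
\(\abs{\cD^\eta-\cD^{2\eta}}\lesssim\Lambda^{k+8}LN^{-1/2}\). The lemma gives the same
bound for \(\abs{\cD^\eta}\) itself when \(\eta\in(1/2,1]\). Summing over the
\(\cO(\log N)\) scales \(\eta=2^n\eta_0\le1\), we get, with very high probability,
\begin{equation}\label{low}
  \abs{\cD^{\eta_0}}\lesssim\Lambda^{k+9}LN^{-1/2}.
\end{equation}

It remains to control the remainders \(r_j=f_j-f_j^{\eta_0}\). Their Fourier transforms
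vanish for \(\abs{t}\le1/\eta_0\), so Plancherel's theorem gives
\(\norm{r_j}_{L^2}+\eta_0\norm{r_j'}_{L^2}\lesssim\eta_0^2L\). By
Proposition~\ref{prop}(i), with very high probability
\(\Im\Tr G(x+\ii\eta_0)\le\Lambda N\) for all \(x\in\R\). Hence every interval \(J\) of
length \(\eta_0\) contains at most \(2\Lambda N\eta_0\) eigenvalues of \(W\). Also
\(\sup_J\abs{r_j}^2\lesssim\eta_0^{-1}\int_J\abs{r_j}^2+\eta_0\int_J\abs{r_j'}^2\).
Summing over a partition of \(\R\) into such intervals, and using that the semicircle
density is bounded, we find
\[
  \norm{r_j(W)}_\hs^2\lesssim\Lambda N\eta_0^4L^2,\qquad
  N\tau\bigl(\abs{r_j(s)}^2\bigr)\lesssim N\eta_0^4L^2.
\]
The difference \(\cD(f_1,\ldots,f_k)-\cD^{\eta_0}\) is a sum of \(k\) terms, each with one
argument \(r_j\) and all other arguments bounded on \(\R\). Cauchy--Schwarz for \(\Tr\)
and, through~\eqref{free}, for \(\tau\) yields
\[
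  \abs{\cD(f_1,\ldots,f_k)-\cD^{\eta_0}}\lesssim\sqrt{\Lambda N}\,\eta_0^2L\le\Lambda^{21}LN^{-1/2}.
\]
Together with~\eqref{low} this proves~\eqref{main bound}, on choosing
\(\epsilon<\xi/(k+21)\).\qed

\section{Proof of the multi-resolvent estimates}\label{sec:chains}

For \(\eta\in[\eta_0,1]\) let \(\sP(\eta)\) be the statement that, uniformly in
deterministic unit vectors \(\vx,\vy\),
\begin{equation}\label{apriori}
  \sup_{\abs{\Im z}\ge\eta}\abs{G(z)_{\vx\vy}}\le\Lambda
\end{equation}
with very high probability. The statement \(\sP(1)\) is trivial, and \(\sP(\eta_0)\) is
Proposition~\ref{prop}(i). In Sections~\ref{sec:fluct} and~\ref{sec:SD} we assume
\(\sP(\eta)\) and \(\abs{\Im z_j}\ge\eta\). In Section~\ref{sec:one} we use the results
for \(k=1\) to remove this assumption.

\subsection{Resampling one entry}\label{sec:fluct}
Put \(\delta=\Lambda N^{-1/2}\). We work on the event that all
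\(\abs{w_{ab}},\abs{w'_{ab}}\le\delta/2\) and that~\eqref{apriori} holds for all pairs
from a set of at most \(2N\) deterministic unit vectors. This set consists of the
coordinate vectors and any other unit vectors named in the estimate at hand. By a union
bound the event has very high probability. The Ward identity
\(\norm{G\vx}^2=\norm{G^*\vx}^2=\Im G_{\vx\vx}/\Im z\) and the bound
\(\norm{G_j}\le1/\eta\) show that every chain \(X\) of length \(l\) satisfies
\begin{equation}\label{chain}
  \abs{X_{\vx\vy}}\le\Lambda\eta^{1-l},\qquad
  \max\bigl\{\norm{X\vx},\norm{X^*\vx}\bigr\}\le\Lambda^{1/2}\eta^{1/2-l}
\end{equation}
for these vectors.

Write \(\Delta=W^{ab}-W=\alpha\,\ve_a\ve_b^*+\overline\alpha\,\ve_b\ve_a^*\), where
\(\abs{\alpha}\le\delta\) and \(\alpha\) is real if \(a=b\). Since \(\delta\ll\eta\), we
may expand every resolvent of \(W^{ab}\) in a Neumann series. This gives
\begin{equation}\label{neumann}
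  G_{[1,k]}(W^{ab})=\sum_{n\ge0}T_n,\qquad
  T_n=(-1)^n\sum_{1\le j_1\le\cdots\le j_n\le k}G_{[1,j_1]}\Delta G_{[j_1,j_2]}\Delta\cdots\Delta G_{[j_n,k]},
\end{equation}
where \(T_0=G_{[1,k]}\) and all chains on the right belong to \(W\). After substituting
for \(\Delta\), the matrix \(T_n\) with \(n\ge1\) is a sum of at most \((2k)^n\) terms
\begin{equation}\label{pattern}
  \theta\,G_{[1,j_1]}\ve_{c_1}\,(G_{[j_1,j_2]})_{d_1c_2}\cdots(G_{[j_{n-1},j_n]})_{d_{n-1}c_n}\,\ve_{d_n}^*G_{[j_n,k]},
  \qquad\abs{\theta}\le\delta^n,
\end{equation}
in which each \((c_r,d_r)\) is \((a,b)\) or \((b,a)\). A choice of the \(j_r\) and of these
orientations is called a \emph{pattern}. We always fix the pattern before summing over
\(a\) or \(b\).

\begin{proof}[Proof of~\eqref{fluct} assuming \(\sP(\eta)\)]
Only coordinate vectors are needed here. By~\eqref{chain}, the trace of~\eqref{pattern}
against \(B\) is at most
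\[
  \delta^n\Lambda^{n-1}\abs{Y_{d_nc_1}},\qquad Y=\eta^{j_1-j_n}G_{[j_n,k]}BG_{[1,j_1]}.
\]
Bounding all resolvents in \(Y\) except the two next to \(B\) by \(1/\eta\), we get
\(\norm{Y}_\hs\le\eta^{1-k}\norm{G_kBG_1}_\hs\). As the pair \(a\le b\) varies, each entry
of \(Y\) occurs at most once as \(Y_{d_nc_1}\) if \(n=1\), and at most \(N\) times if
\(n\ge2\). The triangle inequality in \(\ell^2\) therefore gives
\[
  V\bigl(\Tr G_{[1,k]}B\bigr)\le\Bigl(2k\delta+\sqrt N\sum_{n\ge2}(2k\delta)^n\Lambda^{n-1}\Bigr)
  \eta^{1-k}\norm{G_kBG_1}_\hs.
\]
The bracket is \(\cO(\Lambda^3N^{-1/2})\).
\end{proof}

Applying~\eqref{chain} to the normalised columns of \(B\) gives
\(\norm{G_kBG_1}_\hs\le\Lambda^{1/2}\eta^{-3/2}\norm{B}_\hs\). By Lemma~\ref{ES}, every
chain \(X\) of length \(l\) thus satisfies
\begin{equation}\label{var}
  \Var(\Tr XB)^{1/2}\lesssim\Lambda^{7/2}N^{-1/2}\eta^{-l-1/2}\norm{B}_\hs.
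\end{equation}

\subsection{The Schwinger--Dyson equation}\label{sec:SD}

\begin{lemma}\label{SD}
Assume \(\sP(\eta)\). Then
\[
  \cE:=\E[WG_{[1,k]}]+\sum_{j=1}^k\E\braket{G_{[1,j]}}\,\E G_{[j,k]}
  \qquad\text{satisfies}\qquad\norm{\cE}_\hs\lesssim\frac{\Lambda^8}{\sqrt N\,\eta^k}.
\]
\end{lemma}

\begin{proof}
Fix \(a\in[N]\) and a deterministic unit vector \(\vv\). The pairs \((w_{ab},W)\) and
\((w'_{ab},W^{ab})\) have the same law, so
\[
  \E(WG_{[1,k]})_{a\vv}=\sum_b\E\Bigl[w'_{ab}\,\bigl(G_{[1,k]}(W^{ab})\bigr)_{b\vv}\Bigr].
\]
We insert~\eqref{neumann}. The terms \(T_0\) and \(T_1\) are averaged over the whole
probability space. The series is used only for the remainder, on the event of
Section~\ref{sec:fluct}.

The term \(T_0\) contributes zero, since \(w'_{ab}\) is centred and independent of \(W\).
For \(T_1\) we note that
\[
  \E[w'_{ab}\Delta\,|\,W]=N^{-1}\ve_b\ve_a^*+\sigma_{ab}\,\ve_a\ve_b^*,\qquad
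  \sigma_{ab}=\E w_{ab}^2-N^{-1}\bm1_{a=b}=\cO(N^{-1}).
\]
So \(T_1\) contributes
\[
  -\sum_{j=1}^k\E\Bigl[\braket{G_{[1,j]}}(G_{[j,k]})_{a\vv}
  +\sum_b\sigma_{ab}(G_{[1,j]})_{ba}(G_{[j,k]})_{b\vv}\Bigr].
\]
By Cauchy--Schwarz and~\eqref{chain}, the sum over \(b\) is
\(\cO(N^{-1}\norm{G_{[1,j]}\ve_a}\norm{G_{[j,k]}\vv})=\cO(\Lambda N^{-1}\eta^{-k})\).

For \(n\ge2\), each pattern contributes to \(w'_{ab}(T_n)_{b\vv}\) a coefficient of size
at most \(\delta^{n+1}\) times \(n+1\) entries of chains of total length \(k+n\).
By~\eqref{chain} this is at most \((\delta\Lambda)^{n+1}\eta^{1-k}\). Summing over \(b\),
over patterns and over \(n\ge3\) gives
\(\cO(N(\delta\Lambda)^4\eta^{1-k})=\cO(\Lambda^8N^{-1}\eta^{1-k})\).

For \(n=2\) the three entries have the form \(X_{bc_1}X'_{d_1c_2}X''_{d_2\vv}\). The
symbol \(b\) occurs exactly three times among the six indices, so one of the entries
carries it exactly once. The other index of that entry is \(a\) or \(\vv\). If its chain
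has length \(l\), then by Cauchy--Schwarz and~\eqref{chain} its absolute values sum over
\(b\) to at most \(\sqrt{N\Lambda}\,\eta^{1/2-l}\). Using the first bound
in~\eqref{chain} for the other two entries, we see that \(T_2\) contributes
\(\cO(\delta^3\sqrt N\Lambda^{5/2}\eta^{1/2-k})=\cO(\Lambda^6N^{-1}\eta^{1/2-k})\).

We have shown that the deterministic matrix
\[
  R=\E\Bigl[WG_{[1,k]}+\sum_{j=1}^k\braket{G_{[1,j]}}G_{[j,k]}\Bigr]
\]
satisfies \(\abs{R_{a\vv}}\lesssim\Lambda^8N^{-1}\eta^{-k}\). Since \(\vv\) is arbitrary,
this bounds the norm of each row of \(R\), and so
\(\norm{R}_\hs\lesssim\Lambda^8N^{-1/2}\eta^{-k}\).

Finally, let \(\norm{B}_\hs=1\). Then \(\Tr(R-\cE)B\) is the sum over \(j\) of the
covariances of \(\braket{G_{[1,j]}}\) and \(\Tr G_{[j,k]}B\). Apply~\eqref{var} with the
test matrices \(I/N\) and \(B\). As \(N\eta^2\ge\Lambda^{20}\), we obtain
\[
  \norm{R-\cE}_\hs\lesssim\Lambda^7N^{-3/2}\eta^{-k-2}\le N^{-1/2}\eta^{-k}.\qedhere
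\]
\end{proof}

\subsection{A single resolvent}\label{sec:one}
Assume \(\sP(\eta)\) and let \(\Im z\ge\eta\); the lower half-plane follows by taking
adjoints. Put \(u=\E\braket{G}\) and \(\mu=-1/(z+u)\), so that \(\Im\mu>0\). Since
\(WG=I+zG\), Lemma~\ref{SD} with \(k=1\) says that
\begin{equation}\label{one}
  \E G=\mu(I-\cE),\qquad\norm{\cE}_\hs\lesssim\frac{\Lambda^8}{\sqrt N\,\eta}\le\Lambda^{-2}.
\end{equation}
In particular \(\abs{\braket{\cE}}\lesssim\Lambda^8/(N\eta)\le\Lambda^{-12}\eta\) and
\(u=\mu(1-\braket{\cE})\). Since \(\abs{u}\le2\Lambda\) by \(\sP(\eta)\), we have
\(\abs{\mu}\le4\Lambda\). Hence \(z'=z-\mu\braket{\cE}\) satisfies
\(\abs{z'-z}\le\eta/2\) and lies in the upper half-plane. Moreover,
\[
  -\frac1\mu=z+u=\mu+z'.
\]
Uniqueness in~\eqref{dyson} gives \(\mu=m(z')\). Therefore \(\abs{\mu}\le1\) and
\(\abs{z'-z}\le N^{-1/2}\norm{\cE}_\hs\). On the segment from \(z\) to \(z'\) we have
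\(\abs{m'}\le2\omega(z)\). So~\eqref{one} yields
\begin{equation}\label{base}
  \norm{\E G}\le2,\qquad
  \norm{\E G-m(z)I}_\hs\le\sqrt N\abs{m(z')-m(z)}+\norm{\cE}_\hs
  \lesssim\frac{\Lambda^8\omega(z)}{\sqrt N\,\eta}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop}(i) and (ii)]
Continue to assume \(\sP(\eta)\). For \(B=\vy\vx^*\) we have
\(\norm{GBG}_\hs=\norm{G\vy}\norm{G^*\vx}\le\Lambda/\eta\) by~\eqref{chain}.
Thus~\eqref{fluct} and Lemma~\ref{ES} give, for every fixed \(p\),
\[
  \norm{G_{\vx\vy}-\E G_{\vx\vy}}_p\lesssim\Lambda^4N^{-1/2}\eta^{-1}\le\Lambda^{-6}.
\]
By~\eqref{base} and Markov's inequality, \(\abs{G(z)_{\vx\vy}}\le5/2\) with very high
probability for each \(z\). The resolvent is \(N\)-Lipschitz on \(\Im z\ge\eta\). Also
\(\norm{W}\le N\delta\le N\) on the event of Section~\ref{sec:fluct}, and then
\(\norm{G(z)}\le1\) for \(\abs{z}\ge N+1\). A union bound over a grid of mesh \(N^{-2}\)
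therefore improves~\eqref{apriori} to
\begin{equation}\label{three}
  \sup_{\abs{\Im z}\ge\eta}\abs{G(z)_{\vx\vy}}\le3
\end{equation}
with very high probability.

Now let \(6\eta/\Lambda\le\Im z\le\eta\), and put \(\widetilde G=G(\Re z+\ii\eta)\). By
the spectral theorem, \(\norm{G(z)\vy}\le(\Lambda/6)\norm{\widetilde G\vy}\). We use the
resolvent identity, the Ward identity, and~\eqref{three} for the pairs \((\vx,\vy)\),
\((\vx,\vx)\) and \((\vy,\vy)\) to get
\[
  \abs{G(z)_{\vx\vy}}\le\abs{\widetilde G_{\vx\vy}}+\eta\norm{\widetilde G^*\vx}\norm{G(z)\vy}
  \le3+\eta\cdot\frac\Lambda6\cdot\frac3\eta\le\Lambda.
\]
So \(\sP(\eta)\) implies \(\sP(\max\{\eta_0,6\eta/\Lambda\})\). Starting from \(\sP(1)\),
we reach \(\sP(\eta_0)\) in at most \(\lceil1/\epsilon\rceil\) steps, a number independent
of \(N\). This proves (i). Hence \(\sP(\eta)\) holds for all \(\eta\in[\eta_0,1]\), and
(ii) follows from Section~\ref{sec:fluct}.
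\end{proof}

\subsection{Induction on the length}

\begin{proof}[Proof of Proposition~\ref{prop}(iii)]
The case \(k=1\) is~\eqref{base}. Let \(k\ge2\), and put
\[
  D_{[i,j]}=\E G_{[i,j]}-M_{[i,j]},\qquad\psi=\Lambda^{k+6}N^{-1/2}\sum_{j=1}^k\omega(z_j).
\]
By induction, \(\norm{D_{[i,j]}}_\hs\lesssim\psi\eta^{-l}\) whenever \(l=j-i+1<k\). We
claim that
\begin{equation}\label{trace}
  \abs{\braket{D_{[1,j]}}}\lesssim N^{-1/2}\psi\eta^{-j}\qquad\text{for all }j\le k.
\end{equation}
For \(j<k\) this is immediate. For \(j=k\), use cyclicity of the trace and
\(G_kG_1=(G_1-G_k)/(z_1-z_k)\), together with the same identity in the free model. They
give
\begin{equation}\label{merge}
  \braket{D_{[1,k]}}=\frac{\braket{D_{[1,k-1]}A_{k-1}}-\braket{A_1D_{[2,k]}}}{z_1-z_k},
\end{equation}
and~\eqref{trace} follows because \(\abs{z_1-z_k}\ge\eta\).

Insert \(WG_1=I+z_1G_1\) in the definition of \(\cE\) and subtract~\eqref{free SD}. Since
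\(z_1+m(z_1)=-1/m(z_1)\), the result is
\[
  D_{[1,k]}=m(z_1)\Bigl(A_1D_{[2,k]}+\sum_{j=1}^k\braket{D_{[1,j]}}\E G_{[j,k]}
  +\sum_{j=2}^k\braket{M_{[1,j]}}D_{[j,k]}-\cE\Bigr).
\]
By~\eqref{chain},
\(\norm{\E G_{[j,k]}}_\hs\le\sqrt N\norm{\E G_{[j,k]}}\lesssim\sqrt N\Lambda\eta^{j-k}\).
With~\eqref{trace}, this bounds the first sum by \(\cO(\Lambda\psi\eta^{-k})\) in
Hilbert--Schmidt norm. The term \(A_1D_{[2,k]}\) and the second sum are
\(\cO(\psi\eta^{-k})\) by the induction hypothesis and~\eqref{M bound}, and so is \(\cE\)
by Lemma~\ref{SD}. As \(\abs{m}\le1\), we conclude that
\(\norm{D_{[1,k]}}_\hs\lesssim\Lambda\psi\eta^{-k}\), which is~\eqref{mean}.
\end{proof}

\end{document}
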